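\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\Mh}{\widehat M}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Eig}{Eig}

\title{Representations detected by enhanced Ptolemy varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

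\begin{document}

\begin{abstract}
For a $3$-manifold with one cusp, we show that a decorated $\SL(n,\C)$-representation with connected Zariski closure lies in the enhanced Ptolemy variety of some ideal triangulation if and only if four of its flags are in general position. Without connectedness the question is undecidable. We also show that one ideal triangulation of a link exterior yields the entire $\SL(n,\C)$ $A$-variety, and that this fails for some hyperbolic manifolds.
\end{abstract}
\maketitle

\section{Introduction}
Zickert's enhanced Ptolemy variety~\cite{Z} gives coordinates for the decorated $\SL(n,\C)$-representations of a $3$-manifold group that are generic with respect to a given ideal triangulation. It may therefore miss representations, as well as components of the $A$-variety. In this paper we ask which representations have coordinates for \emph{some} ideal triangulation. For one cusp and connected Zariski closure we give a necessary and sufficient condition, valid for all $n$ and with no assumption of irreducibility. We then show that no computable condition exists if connectedness is dropped.

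\subsection{The enhanced Ptolemy variety}
Let $M$ be a compact, connected, oriented $3$-manifold bounded by $c\geq1$ tori with positively oriented bases $\mu_i,\lambda_i$, and let $\pi=\pi_1(M)$. Collapsing each boundary component of $M$, respectively of its universal cover, to a point gives a space $\Mh$, respectively $L$. These points are the \emph{ideal vertices}. Let $I$ be the set of ideal vertices of $L$, and fix $v_0\in I$.

Let $n\geq2$. A \emph{decoration} of $\rho\colon\pi\to\SL(n,\C)$ is a $\rho$-equivariant map $D$ from $I$ to the variety of complete flags in $\C^n$. Let $\Delta^3_n(\Z)$ be the set of quadruples of non-negative integers with sum $n$. Four flags $F^0,\dots,F^3$ are \emph{generic}, or in general position, if
\begin{equation}
F^0_{t_0}\oplus F^1_{t_1}\oplus F^2_{t_2}\oplus F^3_{t_3}=\C^n\qquad\text{for all }t\in\Delta^3_n(\Z).
\end{equation}
If the flags are given by bases, this says that certain determinants $c_t$, the \emph{Ptolemy coordinates}, are non-zero.

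\begin{definition}
An ideal triangulation $\T$ of $M$ \emph{detects} $(\rho,D)$ if the four flags at each simplex of its lift to $L$ are generic. We say that $(\rho,D)$ is \emph{detected} if some ideal triangulation detects it.
\end{definition}

By~\cite[Theorems 1.5 and 1.6]{Z}, the enhanced Ptolemy variety $\E P_n(\T)$, modulo a torus action, parametrizes the conjugacy classes of decorated representations detected by $\T$. Moreover, a coordinate projection $\Pi$ on $\E P_n(\T)$ records the eigenvalues of $\rho(\mu_i)$ and $\rho(\lambda_i)$.

Every representation acquires coordinates after barycentric subdivision~\cite{GTZ}, but the subdivision is not ideal and its new vertices add dimensions to the variety. For $n=2$, Segerman~\cite{Seg} and Goerner--Zickert~\cite{GZ} recover missing representations by enlarging the varieties. The closest earlier result is due to Kalelkar, Schleimer and Segerman~\cite{KSS}, who show that for $n=2$ a decoration with infinitely many values is detected. Their argument uses that for $n=2$ four flags are generic as soon as they are distinct.

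\subsection{The $A$-variety}
Let $H\subset\SL(n,\C)$ be the diagonal subgroup. A decoration orders the eigenvalues of $\rho(\mu_i)$ and $\rho(\lambda_i)$, so it gives an \emph{eigenvalue point} $(m_i,l_i)_{i=1}^c\in(H\times H)^c$. Let $\Eig_n(M)$ be the Zariski closure of the set of all eigenvalue points. The \emph{$A$-variety} $A_n(M)$ is the union of its components of dimension $c(n-1)$. For $n=2$ and $c=1$ it is the zero set of the $A$-polynomial~\cite{CCGLS}. Define $A_n(\T)$ in the same way from the closure of $\Pi(\E P_n(\T))$. The algorithm of~\cite{Z} computes $A_n(\T)$, which is a union of some of the components of $A_n(M)$.

\subsection{Statement of results}
Let $G_\rho$ denote the Zariski closure of $\rho(\pi)$.

\begin{theorem}\label{thm:Main}
Suppose that $c=1$ and that $G_\rho$ is connected. Then $(\rho,D)$ is detected if and only if some four flags in $D(I)$ are generic.
\end{theorem}

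\begin{corollary}\label{cor:Knots}
Let $M$ be the exterior of a knot in $S^3$ with meridian $\mu$, and suppose that the eigenvalues of $\rho(\mu)$ generate a torsion free group. Then $(\rho,D)$ is detected if and only if some four flags in $D(I)$ are generic. In particular, this holds for all boundary-unipotent representations.
\end{corollary}

For data defined over $\overline\Q$ the condition can be checked by a finite computation. It says that a certain polynomial does not vanish identically on $\rho(\pi)^4$, and the translates of this polynomial span a finite dimensional space that can be computed from generators. The next result shows that connectedness cannot be removed, even by changing the condition.

\begin{theorem}\label{thm:Undecidable}
No algorithm decides, given a hyperbolic manifold $M$ with one cusp, an integer $n$, and a decorated $\SL(n,\overline\Q)$-representation with finite cyclic image, whether this decorated representation is detected.
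\end{theorem}

Theorem~\ref{thm:Main} follows from a result that holds for any number of cusps.

\begin{definition}
A decorated representation is \emph{ample} if for each $v\in I$ and any three components $O_1,O_2,O_3$ of the orbit $G_\rho D(v_0)$, not necessarily distinct, there are flags $F^j\in O_j$ such that $D(v),F^1,F^2,F^3$ are generic.
\end{definition}

\begin{theorem}\label{thm:Ample}
Any finite collection of ample decorated representations of $\pi$, possibly of different dimensions, is detected by a single ideal triangulation.
\end{theorem}

\subsubsection{Irreducible representations}
A \emph{principal subgroup} of $\SL(n,\C)$ is the image of an irreducible algebraic representation of $\SL(2,\C)$.

\begin{theorem}\label{thm:Irreducible}
Let $c$ be arbitrary.
\begin{enumerate}
\item[(a)] If $G_\rho$ contains a principal subgroup, every decoration of $\rho$ is ample.
\item[(b)] If $n\leq5$ or $n$ is prime, every irreducible $\rho$ with $G_\rho$ connected has a detected decoration.
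\item[(c)] If $n\geq6$ and $n\equiv2\pmod 4$, some hyperbolic knot group has a representation with $G_\rho=\SO(n,\C)$ and no detected decoration.
\end{enumerate}
\end{theorem}

\subsubsection{The entire $A$-variety}
Call $(\rho,D)$ \emph{maximal} if its eigenvalue point has transcendence degree $c(n-1)$ over $\Q$. These eigenvalue points are the generic points of the components of $A_n(M)$. We let $A_1(\T)$ be a point.

\begin{theorem}\label{thm:AVariety}
Let $n\geq 2$.
\begin{enumerate}
\item[(a)] For $(\rho,D)$ irreducible and maximal the following are equivalent: it is detected; $G_\rho=\SL(n,\C)$; $\rho$ is not induced from a connected cover of degree $>1$ that is trivial over $\partial M$.
\item[(b)] There is an ideal triangulation $\T$ such that, for all $k\leq n$, the set $A_k(\T)$ contains the eigenvalue point of every maximal $(\rho,D)$ with $G_\rho=\SL(k,\C)$.
\item[(c)] Let $M$ be the exterior of a link in $S^3$ and let $\T$ be as in (b). Then $A_n(M)$ is the closure of the set of points obtained from
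\begin{equation}\label{eq:Sum}
\chi_1y_1\oplus\dots\oplus\chi_ry_r,\qquad y_a\in A_{n_a}(\T),\qquad n_1+\dots+n_r=n,
\end{equation}
by permuting the eigenvalues at each torus. Here the $\chi_a\colon\pi\to\C^*$ are characters with $\prod\chi_a^{n_a}=1$, evaluated on the $\mu_i$ and $\lambda_i$.
\end{enumerate}
\end{theorem}

\begin{remark}
It is conjectured in~\cite[\S1]{KSS} that every hyperbolic manifold with one cusp has an ideal triangulation yielding all factors of the $A$-polynomial. The authors note that extra hypotheses may be needed. Section~\ref{sec:Bundle} gives a counterexample, which also shows that (c) does not extend to all hyperbolic manifolds.
\end{remark}

\begin{remark}
For $c>1$ ampleness is only a sufficient condition. In Theorem~\ref{thm:Undecidable} the integer $n$ is part of the input and $M$ is not a knot exterior in $S^3$. We leave open whether detection is decidable for fixed $n$, or for knots in $S^3$.
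\end{remark}

\section{Generic flags and examples}

\subsection{Osculating flags}
Let $v(x)=(e^{jx})_j\in\C^n$, where $j$ runs through $n$ consecutive integers. The derivatives $v(x),v'(x),\dots$ define the \emph{osculating flag} of the rational normal curve at $e^x$. The Ptolemy coordinates of four such flags are the confluent Vandermonde determinants
\begin{equation}\label{eq:Vandermonde}
\Delta_t(x_0,\dots,x_3)=C\prod_ie^{\kappa_ix_i}\prod_{i<j}(e^{x_j}-e^{x_i})^{t_it_j},
\end{equation}
where $C\neq0$ and the $\kappa_i$ do not depend on $x$. So osculating flags at four distinct points are generic.

\subsection{Example, the orthogonal groups}\label{sec:SO}
We prove Theorem~\ref{thm:Irreducible}(c). Let $n=2k$ with $k\geq3$ odd, and give $\C^n=W\oplus W^*$ its natural quadratic form. Let $a\in\SO(n,\C)$ act on $W$ as a single Jordan block with eigenvalue $2$, and on $W^*$ by the inverse transpose. The $a$-invariant subspaces of dimension $k$ are the sums of an invariant subspace of $W$ and its annihilator in $W^*$. They are all maximal isotropic. Two maximal isotropic subspaces in the same $\SO(n,\C)$-orbit meet in a subspace whose dimension is congruent to $k$ modulo $2$, so they are never complementary. Hence a representation of a knot group in $\SO(n,\C)$ with $\rho(\mu)=a$ has no detected decoration.

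It remains to find such a representation with dense image. The group $\SO(n,\C)$ is generated by root elements $x_\alpha(s)$ and is normally generated by $a$. For each root $\alpha$ choose a torus element $h_\alpha$ with $\alpha(h_\alpha)=2$, and write it as a product of conjugates of $a^{\pm1}$. Let $\Gamma$ be a group generated by finitely many root elements and containing $a$, all the conjugating elements, and all $x_\alpha(1)$. It is Zariski dense. Since $[h_\alpha,x_\alpha(s)]=x_\alpha(s)$, it is normally generated by $a$.

A finitely generated group that is normally generated by $a$ is a quotient of a knot group, with the meridian mapping to $a$~\cite{GA,J}. Every knot group is in turn a quotient of a hyperbolic knot group by a map preserving the meridian~\cite{SW}. This proves the claim.\qed

\subsection{Example, a punctured torus bundle}\label{sec:Bundle}
Let $M$ be the once-punctured torus bundle with
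\[
\pi=\langle a,b,\mu\mid \mu a\mu^{-1}=ab,\ \mu b\mu^{-1}=b(ab)^4\rangle,\qquad \lambda=aba^{-1}b^{-1}.
\]
The monodromy has trace $6$, so $M$ is hyperbolic. The representations
\[
\mu\mapsto\diag(m,m^{-1}),\qquad b\mapsto\diag(m^{-2},m^2),\qquad a\mapsto\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)
\]
are irreducible for $m\neq\pm1$, and they show that $l-m^4$ divides the $A$-polynomial.

\begin{proposition}
For no ideal triangulation of $M$ does the enhanced Ptolemy variety, or Thurston's gluing equation variety, yield the factor $l-m^4$.
\end{proposition}
\begin{proof}
A solution over a generic point of the curve gives a decorated representation $\rho$ in $\PSL(2,\C)$ with $\rho(\lambda)=\rho(\mu)^4$ of transcendental trace. It suffices to show that the decoration has at most two values.

Lift $\rho(a),\rho(b),\rho(\mu)$ to $A,B,T\in\SL(2,\C)$. Changing the sign of $B$ if needed, we have $TAT^{-1}=AB$ and $TBT^{-1}=\epsilon B(AB)^4$ with $\epsilon=\pm1$. Put $x=\tr A=\tr AB$, $y=\tr B$ and $u_k=\tr B(AB)^k$. Then
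\[
u_{-1}=x,\qquad u_0=y,\qquad u_{k+1}=xu_k-u_{k-1},\qquad u_4=\epsilon u_0,\qquad u_5=\epsilon u_{-1}.
\]
For $\epsilon=1$ these give $u_3=u_1$, that is, $x\big((x^2-3)y-x^2+2\big)=0$. For $\epsilon=-1$ they give $u_2=0$, that is, $(x^2-1)y=x^2$.

Suppose $x\neq0$. Put $s=x^2$ and $\kappa=\tr[A,B]=2s+y^2-sy-2$. Then
\begin{equation}\label{eq:Kappa}
\begin{aligned}
\epsilon&=1:&\kappa+2&=\frac{s^3-6s^2+8s+4}{(s-3)^2},&\kappa-2&=\frac{(s-2)(s-4)^2}{(s-3)^2},\\
\epsilon&=-1:&\kappa+2&=\frac{s(s^2-2s+2)}{(s-1)^2},&\kappa-2&=\frac{(s-2)(s^2-4s+2)}{(s-1)^2}.
\end{aligned}
\end{equation}
As $\kappa$ is transcendental, so is $x$, and the pair $A,B$ is irreducible. The pair thus determines $T$ up to sign. So $\tau=(\tr T)^2$ is fixed by every automorphism of $\C$ fixing $x$, and lies in $\Q(x)$. From $[A,B]=\pm T^4$ we get $2\pm\kappa=(\tau-2)^2$. This is impossible, since each function in~\eqref{eq:Kappa} has a zero of odd order at some $s\neq0$.

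Hence $x=0$, and $\rho(a),\rho(ab)$ are involutions. They generate an infinite dihedral normal subgroup of $\rho(\pi)$. So $\rho(\pi)$ preserves the pair of fixed points of $\rho(\lambda)$, and the decoration takes its values in this pair.
\end{proof}

\section{Removing finite vertices}\label{sec:Nets}
This section is combinatorial. As in~\cite{KSS}, we first subdivide and then merge each new vertex with an ideal vertex. The new point is that all merging takes place in one subcomplex, a \emph{net}, whose vertices are labeled by a finite set $S$ of ideal vertices in general position. Any four distinct labels are then admissible, so the merging is unobstructed.

\subsection{Labelings and nets}
A \emph{triangulation} of $\Mh$ is a decomposition into finitely many simplices glued by face pairings, whose vertices include the ideal ones. The other vertices are \emph{finite}. A triangulation lifts to $L$, and $\pi$ acts freely on $L\setminus I$. A \emph{gallery} is a sequence of faces ($2$-simplices) in which consecutive faces share an edge.

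Fix a $\pi$-invariant abstract simplicial complex $K$ with vertex set $I$, and a finite set $S\subset I$.

\begin{definition}
A \emph{labeling} of a triangulation is an equivariant map $\ell$ from the vertices of its lift to $I$ that is the identity on $I$. It is \emph{good} if the labels of each simplex are distinct and span a simplex of $K$.
\end{definition}

\begin{definition}
A \emph{net} is a set $P$ of faces of the lifted triangulation such that:
\begin{enumerate}
\item[(N1)] The vertices of $P$ are the elements of $S$ and exactly one lift of each finite vertex.
\item[(N2)] Distinct edges of $P$ have distinct images in $\Mh$.
\item[(N3)] Any two faces of $P$ are joined by a gallery in $P$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma:Net}
Let $\T_0$ be a simplicial triangulation of $\Mh$ with no adjacent ideal vertices. Let $\tau_0$ be a tree in the lifted $1$-skeleton whose vertices are exactly one lift of each finite vertex, and suppose that each element of $S$ is adjacent to a vertex of $\tau_0$. Then $\T_0$ has a simplicial subdivision with a net $P$ such that:
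\begin{enumerate}
\item[(a)] The vertices in $\Mh$ can be ordered, ideal vertices first, so that each has at most $14$ earlier neighbors.
\item[(b)] Each finite vertex of $P$ lies in the open $\T_0$-star of a vertex of $\tau_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\T_1$ be the barycentric subdivision of $\T_0$. Subdivide the edges of $\tau_0$. For every other simplex of $\T_0$ of positive dimension, choose a lift with a vertex $u\in\tau_0$, and add the edge from $u$ to its barycenter. This gives a tree $\tau_1$ containing one lift of each finite vertex of $\T_1$. Each $x\in S$ is adjacent to $\tau_1$, since an edge from $\tau_0$ to $x$ has only one finite end and so is the chosen lift. Join each $x\in S$ to $\tau_1$ by one edge and call the result $\tau_1^+$.

Now go through the finite vertices $u$ of $\T_1$ one at a time. At the step for $u$, stellarly subdivide every $3$-simplex containing $u$, and then every face containing $u$ that was present before this step. This subdivides the link of $u$ barycentrically, and destroys no edge. Regard $u$ as a vertex of $\tau_1$, and let $V_u$ be the set of lifts adjacent to $u$ of the vertices created in this step. Let $P_u$ consist of the faces $(u,p,q)$ with $p\in V_u$ and with $q$ either in $V_u$ or a neighbor of $u$ in $\tau_1^+$. The edges $pq$ form a connected graph in the link. So $P_u$ is connected by galleries, and it contains $V_u$ and all edges of $\tau_1^+$ at $u$.

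If a later step, for $u'$, subdivides a face of $P_u$, replace this face by its three pieces. This preserves the properties just listed. The lift of $u'$ in such a face is the one in $\tau_1$, so the new vertex lies in $V_{u'}$.

At the end let $P=\bigcup P_u$. Its vertices are those of $\tau_1^+$ and the $V_u$, which gives (N1) and (b). For an edge $uu'$ of $\tau_1$, both $P_u$ and $P_{u'}$ contain $uu'$, which gives (N3). Every edge has a finite end. So if $\gamma\in\pi$ takes an edge of $P$ to an edge of $P$, it fixes a finite vertex by (N1), and $\gamma=1$. This gives (N2).

For (a), list the vertices of $\T_0$, then the barycenters by increasing dimension, and then the remaining vertices in order of creation. A vertex of the first kind has no earlier neighbor, one of the second kind at most $4+6+4$, and one of the third kind at most $5$.
\end{proof}

\subsection{Two moves}
Let $P$ be a net, and let $f=(w,a,b)$ and $f'=(d,a,b)$ be faces of $P$ with a common edge $e=ab$, where $w,a,b,d$ are distinct in $L$. By (N1) and (N2), the quadrilateral $f\cup f'$ embeds in $\Mh$, except that ideal corners may be identified.

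\subsubsection{The pillow move}
This is the usual $0$--$2$ move. Cut $\Mh$ along $f\cup f'$, which doubles $f,f',e$ into $f_\pm,f'_\pm,e_\pm$. Insert a ball $Z$ made of two simplices $(w,a,b,d)$ glued to each other along $(w,d,a)$ and $(w,d,b)$. In $P$, replace $f$ and $f'$ by the six faces of $Z$.

\subsubsection{The fold}
Suppose that $w$ is finite. Cut along $f\cup f'$ as before, and glue $f_\pm$ to $f'_\pm$ by the map that fixes $a,b$ and takes $w$ to $d$. In $P$, replace $f$ and $f'$ by the two resulting faces.

The result is again a triangulation of $\Mh$. To see this, first perform the pillow move. The segments in $Z$ parallel to $wd$ exhibit $Z$ as a product region between the discs $f_+\cup f_-$ and $f'_+\cup f'_-$, pinched along their common boundary $e_+\cup e_-$. Since $w$ is finite, the interior of the first disc is embedded in the manifold part of $\Mh$. So this disc has a collar $Z'$ outside $Z$, also pinched along the boundary. Stretching $Z'$ over $Z'\cup Z$ maps the closure of $\Mh\setminus Z$ onto $\Mh$, and the only identifications it makes are those of the fold. The lift of this map to $L$ takes each $\gamma w$ to $\gamma d$ and fixes all other vertices. Thus the fold keeps all $3$-simplices and removes one finite vertex.

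\smallskip
Both moves take $P$ to a net. Indeed, by (N2) no other translate of $f\cup f'$ has an edge in $P$, so the edges of $P$ change in the same way as their images. Hence (N1) and (N2) persist. The new faces are connected by galleries and contain every edge arising from an edge of $f\cup f'$, so (N3) persists.

\begin{proposition}\label{prop:Remove}
Suppose that any four elements of $S$ span a simplex of $K$. Suppose that some triangulation has a net $P$ and a good labeling taking the vertices of $P$ into $S$. Then $M$ has an ideal triangulation whose identity labeling is good.
\end{proposition}
\begin{proof}
Suppose that there is a finite vertex. We remove one while keeping the hypotheses. By (N1), $P$ has two distinct vertices with the same label. By (N3) there is a gallery $f_0,\dots,f_k$ in $P$ with vertices $w\in f_0$ and $w'\in f_k$ such that $w\neq w'$ and $\ell(w)=\ell(w')$. Take $k$ minimal. Since the labels of a face are distinct, $k\geq1$. Also $w\notin f_1$, by minimality. Write $f_0=(w,a,b)$ and $f_1=(d,a,b)$, with common edge $e=ab$.

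If $\ell(w)=\ell(d)$, then one of $w,d$ is finite, since $\ell$ is injective on $I$. Fold it onto the other. Every simplex keeps its labels, so we are done.

Otherwise $k\geq2$, and $w,a,b,d$ have four distinct labels in $S$. The pillow move on $f_0\cup f_1$ therefore keeps the labeling good. By minimality none of $f_2,\dots,f_k$ contains $e$. So they still form a gallery, and $f_2$ contains the edge $da$ or $db$ of $f_1$, say $da$. Then $(w,d,a),f_2,\dots,f_k$ is a shorter gallery in the new net. After finitely many pillow moves we reach the first case.
\end{proof}

\section{Proof of Theorems~\ref{thm:Main}, \ref{thm:Ample} and~\ref{thm:Irreducible}}
We apply Section~\ref{sec:Nets} to a complex $K$ recording general position. The bound $14$ in Lemma~\ref{lemma:Net} allows us to choose $S$ before choosing any triangulation.

\subsection{The complex $K$ and the set $S$}
Let $(\rho_r,D_r)$ be finitely many ample decorated representations. Declare $\sigma\subset I$ with $|\sigma|\leq4$ to be a simplex of $K$ if the following holds for each $r$, each $\sigma'\subset\sigma$, and each list of $4-|\sigma'|$ components of $G_{\rho_r}D_r(v_0)$: the flags $D_r(v)$, $v\in\sigma'$, can be completed to a generic quadruple by taking one flag from each listed component.

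This complex is $\pi$-invariant. Each component of the orbit contains a flag $D_r(\gamma v_0)$. So by ampleness the empty set and all singletons are simplices. Say that $x\in I$ \emph{extends} a set $A\subset I$ if $x\notin A$ and $\sigma\cup\{x\}\in K$ for every simplex $\sigma\subset A$ with $|\sigma|\leq3$. The next lemma is a form of escape from subvarieties (compare~\cite{EMO}).

\begin{lemma}\label{lemma:S}
There is a finite set $S\subset I$ such that every subset of $S$ with at most four elements is a simplex, and every $A\subset I$ with $|A|\leq14$ is extended by an element of $S$.
\end{lemma}
\begin{proof}
Let $G$ be the identity component of the Zariski closure of the image of $\prod_r\rho_r$, and let $\pi^\circ\subset\pi$ be its preimage. Then $G$ is irreducible, $\pi^\circ$ has dense image in $G$, and $G$ projects onto each identity component $G_{\rho_r}^\circ$.

Let $A\subset I$ be finite. Take an index $r$, a possibly empty simplex $\sigma\subset A$ with $|\sigma|\leq3$, and a list of $3-|\sigma|$ components. By the definition of $K$, there are flags $F^1,F^2,\dots$ in these components such that, with bases fixed for all flags,
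\begin{equation}\label{eq:Polynomial}
g\mapsto\prod_tc_t\big(D_r(\sigma),\,g_rD_r(v_0),\,F^1,F^2,\dots\big)
\end{equation}
is not identically zero on $G$. Let $p_A$ be the product of the functions~\eqref{eq:Polynomial} over all $r$, $\sigma$ and lists. It is non-zero on $G$, and it is given by a polynomial whose degree is bounded in terms of $|A|$. If $\gamma\in\pi^\circ$ and $p_A(\gamma)\neq0$, then $\gamma v_0$ extends $A$. Here $\gamma v_0\notin A$ because generic flags are distinct.

Let $U$ be a finite dimensional space of regular functions on $G$ containing all $p_A$ with $|A|\leq14$. Suppose that $\gamma_1,\dots,\gamma_k\in\pi^\circ$ have been chosen, and put $S_k=\{\gamma_1v_0,\dots,\gamma_kv_0\}$. If some non-zero $q\in U$ vanishes at all $\gamma_j$, choose $\gamma_{k+1}\in\pi^\circ$ at which $q\,p_{S_k}$ does not vanish. The process stops after at most $\dim U$ steps. The final set $S_k$ has the first property since each element extends its predecessors. It has the second since no $p_A\in U$ vanishes at all $\gamma_j$.
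\end{proof}

\subsection{The proofs}
\begin{proof}[Proof of Theorem~\ref{thm:Ample}]
Let $S$ be as in Lemma~\ref{lemma:S}. Join a point of the universal cover to each boundary component in $S$ by a path. By general position, the paths project to embedded arcs in $M$ that meet only at their initial point. Triangulate $M$ simplicially with these arcs as a subcomplex, and cone off the boundary to obtain $\T_0$. Extend the arcs to a spanning tree of the $1$-skeleton of $M$. Its lift $\tau_0$ containing the paths satisfies the hypothesis of Lemma~\ref{lemma:Net}, so we get a subdivision with a net $P$.

Label the finite vertices in the order given by Lemma~\ref{lemma:Net}(a). To label a vertex, take its lift in $P$, and let $A$ be the set of labels of its earlier neighbors. Give the lift a label in $S$ that extends $A$, and label its translates equivariantly. No two ideal vertices are adjacent. So by induction the labels of every fully labeled simplex are distinct and span a simplex of $K$.

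Proposition~\ref{prop:Remove} now gives an ideal triangulation in which the vertices of each lifted $3$-simplex span a $3$-simplex of $K$. It detects every $(\rho_r,D_r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main} and Corollary~\ref{cor:Knots}]
The condition is clearly necessary. If $c=1$ and $G_\rho$ is connected, then $\pi$ is transitive on $I$ and the orbit has one component. Translating a generic quadruple in $D(I)$ shows that $(\rho,D)$ is ample, so Theorem~\ref{thm:Ample} applies.

For the corollary, the hypothesis on the eigenvalues says that the Zariski closure of $\langle\rho(\mu)\rangle$ is connected. The conjugates of $\mu$ generate $\pi$, so $G_\rho$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Irreducible}]
Genericity is an open, $G_\rho$-invariant condition. Hence $(\rho,D)$ is ample provided that one generic quadruple lies in the closure of $G_\rho^\circ D(v)$ for every $v\in I$.

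(a) A Borel subgroup of the principal subgroup contains a regular unipotent element, so it fixes just one flag. This is an osculating flag of the invariant rational normal curve. By the Borel fixed point theorem, every orbit closure of $G_\rho^\circ$ contains this flag, and hence all osculating flags of the curve. Now use~\eqref{eq:Vandermonde}.

(b) For $n$ prime, a connected irreducible subgroup of $\SL(n,\C)$ is principal, or is $\SL(n,\C)$, $\SO(n,\C)$ with $n$ odd, or $G_2$ with $n=7$~\cite[Theorem 1.6]{Katz}. For $n=4$ it is principal, or is $\SL(4,\C)$, $\Sp(4,\C)$ or $\SO(4,\C)$. All of these contain a principal subgroup, except $\SO(4,\C)=\SL(2,\C)\otimes\SL(2,\C)$.

In that case let $O$ be the orbit of flags of the form
\[
\C(u\otimes w)\ \subset\ u\otimes\C^2\ \subset\ u\otimes\C^2+\C^2\otimes w.
\]
Four general flags in $O$ are generic. This is clear for $t$ a permutation of $(2,2,0,0)$, and for the other $t$ it holds because the vectors $u\otimes w$ span $\C^4$. So it suffices to find, for each torus, an invariant flag whose orbit closure contains $O$.

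Write $\rho(\mu_i)=a_1\otimes a_2$ and $\rho(\lambda_i)=b_1\otimes b_2$. Then $[a_1,b_1]=[a_2,b_2]=\pm1$. If the sign is $+$, common eigenvectors $u,w$ give an invariant flag in $O$. If it is $-$, the $a_j$ and $b_j$ have trace zero, so $\rho(\mu_i)$ and $\rho(\lambda_i)$ are commuting orthogonal involutions. They have an orthogonal basis of common eigenvectors, and the flag of this basis has a dense orbit.

Part (c) was proved in Section~\ref{sec:SO}.
\end{proof}

\section{Proof of Theorem~\ref{thm:AVariety}}
The components of the $A$-variety are Lagrangian. We show that this forces the Zariski closure of a maximal representation to have full rank.

\subsection{Peripheral subgroups of maximal representations}
Consider the symplectic form $\omega=\sum_{i,j}d\log m_{i,j}\wedge d\log l_{i,j}$ on $(H\times H)^c$. We recall why $\Eig_n(M)$ is isotropic. Two tangent vectors to the variety of decorated representations give classes $\xi,\xi'\in H^1(M;\mathfrak{sl}_n)$. On each torus, in a basis adapted to the flag, they are represented by upper triangular cocycles whose diagonal parts are the variations of $\log m_i$ and $\log l_i$. So the value of $\omega$ on the two vectors is $\pm\tr(\xi\cup\xi')[\partial M]$, which is zero since $\partial M$ bounds. By generic smoothness $\Eig_n(M)$ is isotropic. In particular its dimension is at most $c(n-1)$.

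The set of eigenvalue points is constructible and defined over $\Q$. So each component of $A_n(M)$ is defined over $\overline\Q$, and its generic points are eigenvalue points of maximal representations.

\begin{lemma}\label{lemma:Torus}
If $(\rho,D)$ is maximal, the image of each peripheral subgroup is Zariski dense in a maximal torus of $\SL(n,\C)$.
\end{lemma}
\begin{proof}
The $\overline\Q$-Zariski closure $Y$ of the eigenvalue point is a component of $A_n(M)$, so it is Lagrangian. Suppose that a non-trivial character $\chi$ of $H$ satisfies $\chi(m_i)=\chi(l_i)=1$. These equations then hold on $Y$, so the Hamiltonian vector fields of $\log\chi(m_i)$ and $\log\chi(l_i)$ are tangent to $Y$. But $\omega$ pairs these fields to $\pm\langle\chi,\chi\rangle$, which is non-zero since the trace form is definite on the character lattice. This contradiction shows that $m_i$ and $l_i$ generate a dense subgroup of $H$. In particular the pairs $(m_{i,j},l_{i,j})$, $j=1,\dots,n$, are distinct, so $\rho(\mu_i)$ and $\rho(\lambda_i)$ are simultaneously diagonalizable.
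\end{proof}

\subsection{The proof}
(a) By Lemma~\ref{lemma:Torus}, $G_\rho^\circ$ contains a maximal torus and the images of all peripheral subgroups. By Clifford's theorem $\C^n=V_1\oplus\dots\oplus V_d$, where the $V_a$ are irreducible under $G_\rho^\circ$. They have different weights, so $\pi$ permutes them, and it does so transitively.

Suppose $d=1$. In a basis of weight vectors, the Lie algebra of $G_\rho$ is spanned by the traceless diagonal matrices and some matrix units $E_{jk}$. The pairs $(j,k)$ that occur, together with the diagonal, form a transitive relation. By irreducibility all pairs occur. Thus $G_\rho=\SL(n,\C)$. So $\rho$ is not induced, and $(\rho,D)$ is detected by Theorems~\ref{thm:Irreducible}(a) and~\ref{thm:Ample}.

Suppose $d>1$. Then $\rho$ is induced from the stabilizer of $V_1$, and the corresponding cover is trivial over $\partial M$. By Lemma~\ref{lemma:Torus}, each flag of $D$ has a basis of vectors each lying in some $V_a$. Suppose that four such flags $F^0,\dots,F^3$ are generic. Comparing $t=(k,0,n-k,0)$ with $t=(k-1,1,n-k,0)$ shows that the $k$th vector of $F^0$ lies in the same summand as the first vector of $F^1$. This holds for all $k$, contradicting $d>1$. So $(\rho,D)$ is not detected.

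\smallskip
(b) For each $k\leq n$ and each component of $A_k(M)$, choose a maximal decorated representation with $G_\rho=\SL(k,\C)$ and eigenvalue point on that component, if there is one. By Theorems~\ref{thm:Irreducible}(a) and~\ref{thm:Ample}, one triangulation $\T$ detects them all. The closure of $\Pi(\E P_k(\T))$ is defined over $\Q$, so it contains each of these components.

\smallskip
(c) The group $H_1(M)$ is free on the $c$ meridians. So the tuples $(\chi_a)$ form an algebraic group of dimension $c(r-1)$, and the parametrization~\eqref{eq:Sum} is finite-to-one. Its image therefore has pure dimension
\begin{equation}\label{eq:Count}
c(r-1)+\sum_ac(n_a-1)=c(n-1).
\end{equation}
Taking direct sums shows that the image lies in $\Eig_n(M)$. So do its permutations, since the joint eigenvalues of two commuting matrices can be put in any order by an invariant flag. Hence all these points lie in $A_n(M)$.

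Conversely, let $y$ be a generic point of a component of $A_n(M)$, coming from $\rho$. Since $H_1(M)$ is free, the semisimplification of $\rho$ has the form $\bigoplus\chi_a\otimes\rho_a$ with $\rho_a$ irreducible of determinant $1$. Up to order $y=\bigoplus\chi_ay_a$, where $y_a$ is an eigenvalue point of $\rho_a$. Its transcendence degree is at most $c(n_a-1)$, and~\eqref{eq:Count} forces equality. So each $\rho_a$ is maximal. The conjugates of the meridians generate $\pi$, so no connected cover of degree $>1$ is trivial over $\partial M$. By (a) and (b), $y_a\in A_{n_a}(\T)$.\qed

\section{Proof of Theorem~\ref{thm:Undecidable}}
We first show that the translates of a flag by a finite cyclic group can have any prescribed pattern of generic quadruples. We then choose the pattern so that a detecting triangulation exists exactly when a given word is trivial in a given group.

\subsection{Flags with prescribed generic quadruples}
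For $n$ odd and $\zeta\in\C^*$, let $\delta(\zeta)=\diag(\zeta^j)_{|j|\leq(n-1)/2}\in\SL(n,\C)$.

\begin{lemma}\label{lemma:Flags}
Let $Q\subset\C^*$ be a finite subgroup, and let $\mathcal K$ be a $Q$-invariant set of $4$-element subsets of $Q$. One can compute an odd $n$ and a flag $F$ over $\overline\Q$ such that, for $\zeta_i\in Q$, the flags $\delta(\zeta_0)F,\dots,\delta(\zeta_3)F$ are generic if and only if $\{\zeta_0,\dots,\zeta_3\}\in\mathcal K$.
\end{lemma}
\begin{proof}
For each $Q$-orbit $\sigma$ of $4$-element subsets not in $\mathcal K$, choose an ordered representative $\zeta^\sigma$. Choose $t^\sigma\in\Delta_n^3(\Z)$ such that:
\begin{enumerate}
\item[(i)] All entries of all $t^\sigma$ are positive, and any two of them differ by at least $2$.
\item[(ii)] The function $\eta\mapsto\sum_{j=1}^3t^\sigma_j/(1-\eta_j)$ is injective on $(Q\setminus\{1\})^3$.
\end{enumerate}
This is possible for large odd $n$, since each $t^\sigma$ in turn only has to avoid a bounded number of planes.

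Let $v(x)=(e^{jx})_{|j|\leq(n-1)/2}$. Let $s_k$ be a variable if $k$ is an entry of some $t^\sigma$, and zero otherwise. By (i), the subspaces
\[
F_k=\big\langle v(0),\dots,v^{(k-2)}(0),\ v^{(k-1)}(0)+s_kv^{(k)}(0)\big\rangle
\]
form a flag. For distinct $\zeta_i=e^{x_i}$, the Ptolemy coordinates of the flags $\delta(\zeta_i)F$ are
\[
p_{\zeta,t}(s)=\prod_{i=0}^3(1+s_{t_i}\partial_i)\,\Delta_t(x_0,\dots,x_3),
\]
where $\partial_i=\partial/\partial x_i$. By~\eqref{eq:Vandermonde} we have $p_{\zeta,t}(0)\neq0$, and for $i\neq j$
\begin{equation}\label{eq:Log}
\partial_0\log\Delta_t=\kappa_0+t_0\sum_{k=1}^3\frac{t_k}{1-\zeta_k/\zeta_0},\qquad
\partial_i\partial_j\log\Delta_t=\frac{t_it_j\zeta_i\zeta_j}{(\zeta_i-\zeta_j)^2}.
\end{equation}

The polynomial $p_\sigma=p_{\zeta^\sigma,t^\sigma}$ has degree at most one in each of its four variables. If it were reducible or independent of a variable, some $\partial_i\partial_j\log\Delta_{t^\sigma}$ would vanish, contrary to~\eqref{eq:Log}. So its zero set $Z_\sigma\subset\C^4$ is irreducible and projects dominantly to any three coordinates. Different $\sigma$ use different variables, so $Z=\prod_\sigma Z_\sigma$ is irreducible. For $s\in Z$, no quadruple outside $\mathcal K$ is generic.

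Let $\{\zeta_i\}\in\mathcal K$. We claim that no $p_{\zeta,t}$ vanishes identically on $Z$. If $t$ is not a permutation of any $t^\sigma$, then $p_{\zeta,t}$ involves at most three variables of each $Z_\sigma$, and the claim follows. Otherwise we may reorder so that $t=t^\sigma$. If $p_{\zeta,t}$ vanished on $Z_\sigma$, it would be a constant multiple of $p_\sigma$. Then $\partial_0\log\Delta_t$ would agree at $\zeta$ and $\zeta^\sigma$. By (ii) and~\eqref{eq:Log}, $\zeta$ would be a translate of $\zeta^\sigma$, which it is not.

Thus a non-empty open subset of $Z$ gives flags as required, and an algebraic point of this subset can be found by enumeration.
\end{proof}

\subsection{From a word to a decorated representation}
By the Novikov--Boone theorem there is a finitely presented group $\Gamma$ with unsolvable word problem. Given a word $w$ in its generators, let
\[
E=\langle\Gamma,a,b\mid b^2=[a,w]\rangle,
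\]
and let $\epsilon\colon E\to\Z/2$ take $b$ to $1$ and vanish on $\Gamma$ and $a$. If $w=1$ in $\Gamma$, then $b^2=1$. If $w\neq1$, then $E$ is an amalgam of $\Gamma*\langle a\rangle$ and $\langle b\rangle$ over $\Z$, so every element of finite order lies in $\ker\epsilon$.

Let $W_0$ be a finite connected simplicial $2$-complex with fundamental group $E$ and vertices $1,\dots,r$, and represent $\epsilon$ by a cocycle $\epsilon_{ij}$. Let $W$ be obtained from $W_0$ by identifying all vertices. Then $\pi_1(W)$ is the free product of $E$ and a free group. Choose a prime $p>\max(5,2^{r+1})$ and let $Q_0=\Z/2\times\Z/p$. Assigning $(\epsilon_{ij},2^j-2^i)$ to the edge from $i$ to $j$ defines a surjection $\psi\colon\pi_1(W)\to Q_0$, whose restriction to $E$ is $(\epsilon,0)$. The numbers $2^j-2^i$, $i\neq j$, are distinct and non-zero modulo $p$. So the cover $K_0$ of $W$ given by $\psi$ is a simplicial complex with vertex set $Q_0$.

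Let $g_1,\dots,g_k$ generate $\pi_1(W)$. Let $N$ be the connected sum of the lens space $L(4,1)$ and $k+1$ copies of $S^1\times S^2$, so that
\[
\pi_1(N)=\langle\beta,\gamma_0,\gamma_1,\dots,\gamma_k\mid\beta^4\rangle.
\]
Every knot in $N$ is homotopic to one with hyperbolic exterior~\cite{Myers}. Let $M$ be the hyperbolic exterior of a null-homotopic knot. Such a knot can be found by enumeration, since null-homotopies can be enumerated, and hyperbolicity of the exterior is decidable by Thurston's theorem and normal surface theory~\cite{Matveev}. We have $\Mh\simeq N\vee S^2$, so $\pi_1(\Mh)=\pi_1(N)$.

The group $Q=Q_0\times\Z/15$ is cyclic. Define $\varphi\colon\pi\to\pi_1(\Mh)\to Q$ by
\[
\beta\mapsto(\psi(b),0),\qquad\gamma_0\mapsto(0,1),\qquad\gamma_j\mapsto(\psi(g_j),0)\quad(j\geq1),
\]
and let $\varphi_0$ be its $Q_0$-component. Both vanish on the peripheral subgroup. Let $\mathcal K$ be the set of $4$-element subsets of $Q$ whose image in $Q_0$ is a simplex of $K_0$. Embed $Q$ in $\C^*$, take $F$ from Lemma~\ref{lemma:Flags}, and put
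\[
\rho=\delta\circ\varphi,\qquad D(\gamma v_0)=\rho(\gamma)F.
\]
All of this is computable from $w$. So the next result proves Theorem~\ref{thm:Undecidable}.

\begin{proposition}
The decorated representation $(\rho,D)$ is detected if and only if $w=1$ in $\Gamma$.
\end{proposition}

\subsection{The proof}
Call $\varphi_0(\gamma)$ the \emph{type} of the ideal vertex $\gamma v_0$. Suppose that $\T$ detects $(\rho,D)$. Taking types defines an equivariant simplicial map $L\to K_0$, and hence a map $f\colon\Mh\to W$ with $\psi f_*=\varphi_0$. The element $f_*(\beta)$ has finite order, so it is conjugate into $E$. It is not in $\ker\psi$, so $w=1$.

For the converse, suppose that $w=1$. We use Section~\ref{sec:Nets} with
\[
S=\{\gamma_0^jv_0\mid 0\leq j<15\},
\]
where $\gamma_0$ has been lifted to $\pi$. A set of at most four ideal vertices $\gamma v_0$ is a simplex of $K$ if their values $\varphi(\gamma)$ are distinct and their types form a simplex of $K_0$. The $3$-simplices of $K$ are then the quadruples with generic flags, and any four elements of $S$ span one.

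\subsubsection{A map to $W$}
As $b^2=1$, there is a map $\mathbb RP^2\to W$ taking the generator to $b$. Also, $L(4,1)$ is the unit tangent bundle of $\mathbb RP^2$. So there is a map $f\colon\Mh\to W$ with
\[
f_*(\beta)=b,\qquad f_*(\gamma_0)=1,\qquad f_*(\gamma_j)=g_j\quad(j\geq1).
\]
It is surjective on fundamental groups, and $\psi f_*=\varphi_0$.

From the base point choose $15$ arcs whose lifts end at the elements of $S$. For each edge $e$ of $W$, choose a loop whose image under $f$ is homotopic to $e$. By general position the arcs and loops form an embedded graph. Since $f_*(\gamma_0)=1$, we may homotope $f$ so that it is constant on the arcs and maps each loop homeomorphically onto its edge.

\subsubsection{A connected fundamental region}
Let $X\to\Mh$ be the $Q_0$-cover given by $\varphi_0$. Lift $f$ to an equivariant map $X\to K_0$ taking the base point to $0$. On a fine invariant triangulation, approximate it simplicially by choosing, equivariantly, a vertex with largest barycentric coordinate. Let $R$ be the union of the dual cells of the vertices sent to $0$. Apart from one ideal vertex in its interior, $R$ is a compact PL $3$-manifold, and:
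\begin{enumerate}
\item[(R1)] The translates $R+q$, $q\in Q_0$, cover $X$ and have disjoint interiors.
\item[(R2)] For each $y\in X$, the set of $q$ with $y\in R+q$ is a simplex of $K_0$.
\item[(R3)] One component $R^0$ of $R$ contains the lifted arcs in its interior, and shares a disc with $R^0+q$ for each edge $\{0,q\}$ of $K_0$.
\end{enumerate}
The discs in (R3) are where the lifted loops cross $\partial R$.

We make $R$ connected by adding tubes, an idea used by Walsh~\cite{Walsh} to construct monotone maps. Suppose $R\neq R^0$. Since $X$ minus its ideal vertices is a connected manifold, $R^0$ shares a disc with $R^1+q$ for some other component $R^1$ of $R$ and some $q\neq0$. By (R2) and (R3) it also shares a disc with $R^0+q$. Join general points of these two discs by a properly embedded arc in $R^0$ that misses the $15$ arcs. Let $B\subset R^0$ be a thin regular neighborhood of it, with pairwise disjoint translates. Replace $R$ by
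\[
\overline{R\setminus B}\cup(B-q).
\]
Removing $B$ does not disconnect $R^0$, and $B-q$ is a $1$-handle joining $R^1$ to $R^0$. Points of $B$ lie only in $R$ and $R+q$, both before and after the change. So (R1)--(R3) persist and the number of components drops. We may thus assume that $R$ is connected.

\subsubsection{The labeling}
Take a simplicial triangulation of $\Mh$ whose lift to $X$ has $R$ and the arcs as subcomplexes, and let $\T_0$ be its barycentric subdivision. The finite vertices interior to $R$ span a connected graph, and each vertex on $\partial R$ is adjacent to one of them. So there is a tree in $R$ that contains exactly one lift of each finite vertex, and contains the arcs except for their last edges. Its lift $\tau_0$ through the base point of $L$ satisfies the hypothesis of Lemma~\ref{lemma:Net}.

For $u\in\tau_0$, give the vertex $\gamma u$ the type $\varphi_0(\gamma)$. A vertex of type $q$, finite or ideal, projects into $R+q$. A simplex of $\T_0$ is a chain $\sigma_0\subset\sigma_1\subset\cdots$, and a translate of $R$ containing one of its vertices contains $\sigma_0$. By (R2), the types on each lifted simplex of $\T_0$ therefore form a simplex of $K_0$.

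Apply Lemma~\ref{lemma:Net}, and label the finite vertices in order. Give the lift in $P$ a label in $S$ whose value under $\varphi$ differs from the values of the labels of its earlier neighbors, and extend equivariantly. This is possible because $S$ has $15$ distinct values. The elements of $S$ have type $0$. So by Lemma~\ref{lemma:Net}(b), the label of each vertex has the type of a vertex of the smallest lifted $\T_0$-simplex containing it. The types of the labels on any simplex thus form a simplex of $K_0$, and the labeling is good. By Proposition~\ref{prop:Remove}, $(\rho,D)$ is detected.\qed

\end{document}
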